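\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Eigenvalue sums and regularity]{Eigenvalue sums for Schr\"odinger operators with complex potentials: the sharp dependence on regularity}
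\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lieb--Thirring type inequality proposed by Demuth, Hansmann and Katriel is known to fail for $-\Delta+hV$, $h\to\infty$, when $V$ is an imaginary step. We determine the exact size of the failure in every dimension and in a full scale of non-quasianalytic classes. Suppose that $V$ has compact support and that $\widehat V(\xi)$ decays like $\e^{-c\omega(|\xi|)}$, and define $\kappa$ by $\kappa\,\omega(\kappa)=h$. Then all eigenvalues are $\cO(\kappa^2)$, and the Demuth--Hansmann--Katriel sum is asymptotically at most an explicit constant times $h^p\log(\kappa^2/h)$. For almost every potential of the class, the first bound is sharp up to a constant factor and the second is an asymptotic equality. This answers questions of Cuenin and Frank on the violation of locality.
\end{abstract}

\maketitle

\section{Introduction}

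Let $d\geq1$, and let $V$ be a bounded, compactly supported, complex-valued function on $\R^d$. For $h>0$, consider
\[
H_h:=-\Delta+hV\quad\text{in }L^2(\R^d).
\]
Outside $[0,\infty)$, the spectrum of $H_h$ consists of isolated eigenvalues. Sums over $\lambda$ always run over these eigenvalues, repeated according to algebraic multiplicity. With $\delta(\lambda):=\operatorname{dist}(\lambda,[0,\infty))$, put
\[
S_{p,\sigma}(h):=\sum_\lambda\frac{\delta(\lambda)^p}{|\lambda|^{\sigma}}.
\]
For real $V$ and $p\geq\sigma$, this is a Riesz mean of the negative eigenvalues. Its order of magnitude, according to Weyl's law and the Lieb--Thirring inequality, is $h^{p-\sigma+d/2}$. Demuth, Hansmann and Katriel \cite{DHK09} proved a bound of this order for complex $V$ when $\sigma>d/2$ and $p-\sigma\geq1$; see \cite{Bo} for a refinement. In \cite{DHK13} they asked about the borderline case
\begin{equation}\label{eq:DHK}
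S_{p,d/2}(h)\leq C_{p,d}\,h^p\|V\|_{L^p}^p.
\end{equation}

Inequality \eqref{eq:DHK} was disproved by B\"ogli and \v Stampach \cite{BS} for $d=1$, and by B\"ogli, Petpradittha and \v Stampach \cite{BPS} for $d\geq2$. For the same potential, B\"ogli and Petpradittha \cite{BP} then obtained $S_{p,d/2}(h)\gtrsim h^p\log h$, and $S_{p,\sigma}(h)\gtrsim h^{p+d-2\sigma-\varepsilon}$ for $\sigma<d/2$. In all three papers, $V$ is $\ii$ times the characteristic function of a ball, and the eigenvalues are computed by separation of variables.

Cuenin and Frank \cite{CF} call growth beyond the order $h^{p-\sigma+d/2}$ a \emph{violation of locality}. Having asked for examples, they raise the following further points.

\medskip
\noindent\textbf{Questions} (Cuenin--Frank)\textbf{.} \textit{Is locality violated by generic potentials, or only by special ones? What is the optimal rate, and how does it depend on the potential? What is the role of the value $\sigma=d/2$?}
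\medskip

We answer these questions for compactly supported potentials. The rate is governed by the regularity of $V$, which we measure as in \cite{BMT}. A \emph{weight} is a continuous non-decreasing function $\omega\colon[1,\infty)\to[1,\infty)$ such that $\omega(t)/t$ is non-increasing, $x\mapsto\omega(\e^x)$ is convex, and
\begin{equation}\label{eq:weight}
\omega(t)\gtrsim\log^2t,\qquad\int_1^\infty\frac{\omega(t)}{t^2}\,\dd t<\infty.
\end{equation}
We set $\omega(t):=\omega(1)$ for $0\leq t<1$. Then $\omega$ is subadditive. Let $\cD_\omega$ be the class of compactly supported functions $V$ with
\[
|\widehat V(\xi)|\leq C\e^{-c\omega(|\xi|)}\quad\text{for some }c,C>0.
\]
The integral condition in \eqref{eq:weight} is the usual condition for $\cD_\omega$ to contain cut-off functions \cite{BMT}. For $h\geq\omega(1)$, define $\kappa=\kappa(h)$ by
\[
\kappa\,\omega(\kappa)=h.
\]
Then $\kappa\leq h$, and $\kappa^2/h\to\infty$ as $h\to\infty$.

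Next we say what ``almost every'' means. Fix any $V_0,\chi\in\cD_\omega$ such that $\chi\not\equiv0$ and $V_0=0$ wherever $\chi=0$. After a dilation, we may assume that their supports lie in $Q:=(-\pi,\pi)^d$. Fix also $\varepsilon_0>0$, as small as desired, and put
\begin{equation}\label{eq:random}
V(x)=V_0(x)+\chi(x)\sum_{m\in\Z^d}a_m\gamma_m\e^{\ii m\cdot x},\qquad a_m:=\varepsilon_0\,\e^{-\omega(|m|)},
\end{equation}
where the $\gamma_m$ are independent and uniformly distributed in the unit disc. By subadditivity, these potentials belong to $\cD_\omega$, with constants independent of $(\gamma_m)$. A statement holds for \emph{almost every} $V\in\cD_\omega$ if it holds with probability one for each choice of $V_0$, $\chi$ and $\varepsilon_0$. Note that $V$ does not depend on $h$, and that $\Im V\not\equiv0$ almost surely.

Our main result is the following theorem, in which
\[
c_d:=\frac{|S^{d-1}|}{2(2\pi)^d}.
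\]

\begin{theorem}\label{thm:sums}
Let $d\geq1$, let $\omega$ be a weight, and let $0\leq\sigma<d/2$.
\begin{enumerate}[(i)]
\item For every $V\in\cD_\omega$ and $p>d/2+1$, as $h\to\infty$,
\[
\limsup\frac{S_{p,d/2}(h)}{h^p\log(\kappa^2/h)}\leq c_d\int_{\R^d}|\Im V|^p\,\dd x,\qquad S_{p,\sigma}(h)\lesssim h^p\kappa^{d-2\sigma}.
\]
\item For almost every $V\in\cD_\omega$ and all $p>0$, as $h\to\infty$,
\[
\liminf\frac{S_{p,d/2}(h)}{h^p\log(\kappa^2/h)}\geq c_d\int_{\R^d}|\Im V|^p\,\dd x,\qquad S_{p,\sigma}(h)\gtrsim h^p\kappa^{d-2\sigma}.
\]
\end{enumerate}
Part (i) also holds for every bounded, compactly supported $V$ if $\kappa$ is replaced by $h$.
\end{theorem}

Thus almost every potential of every class $\cD_\omega$ is a counter-example to \eqref{eq:DHK}. For $p>d/2+1$, it violates \eqref{eq:DHK} at the largest rate that its class permits. Three examples show the range of possible rates.
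\[
\begin{array}{c|c|c}
\omega(t)&\text{order of }\kappa&\text{asymptotics of }\log(\kappa^2/h)\\ \hline
(2+\log t)^2&h/\log^2h&\log h\\[2pt]
t^{1/s},\ s>1&h^{s/(s+1)}&\frac{s-1}{s+1}\log h\\[2pt]
t\,(1+a^{-1}\log t)^{-a},\ a>1&(h\log^ah)^{1/2}&a\log\log h
\end{array}
\]
The second row is the Gevrey class of order $s$. In the normalisation $-\hbar^2\Delta+V$ of \cite{CF}, where $h=\hbar^{-2}$, the corresponding sum with $\sigma<d/2$ and $p>d/2+1$ is then almost surely of the exact order
\[
\hbar^{-d-(d-2\sigma)\frac{s-1}{s+1}}.
\]
Hence every power of $\hbar^{-1}$ strictly between $d$ and $2d-2\sigma$ occurs, and no larger power than $2d-2\sigma$ is possible.

Theorem~\ref{thm:sums} is deduced from a sharp transition in the spectrum at the energy $\kappa^2$. For $E>0$ and $\varphi\in C_c(\C\setminus\R)$, let
\[
\mu_{h,E}(\varphi):=\frac{1}{hE^{d/2-1}}\sum_\lambda\varphi\Big(\frac{\lambda-E}{h}\Big),\qquad
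\nu(\varphi):=c_d\int_{\R^d}\int_\R\varphi(t+\ii\Im V(x))\,\dd t\,\dd x.
\]

\begin{theorem}\label{thm:transition}
Let $d\geq1$ and let $\omega$ be a weight.
\begin{enumerate}[(i)]
\item For every $V\in\cD_\omega$ there is $C>0$ such that all eigenvalues of $H_h$, $h\geq\omega(1)$, satisfy $|\lambda|\leq C\kappa^2$.
\item For almost every $V\in\cD_\omega$ and all $\varphi\in C_c(\C\setminus\R)$, we have
\[
\mu_{h,E}(\varphi)\to\nu(\varphi)\quad\text{as }E/h\to\infty\text{ and }E/\kappa^2\to0.
\]
In particular, $\sup|\lambda|\gtrsim\kappa^2$ for all large $h$.
\end{enumerate}
\end{theorem}

The measure $\nu$ is the high-energy form of the phase space distribution of $|\xi|^2+hV(x)$. So locality is violated because Weyl's law holds: the density of states $E^{d/2-1}$ is not integrable at infinity against $E^{-\sigma}$ when $\sigma\leq d/2$, and the divergence is stopped only at $E\approx\kappa^2$. The value of $\kappa$ has a simple meaning. A wave of frequency $k$ is amplified by a factor $\e^{ch/k}$ when it crosses the potential, while its reflection coefficient is of size $\e^{-c\omega(k)}$. The two exponents balance at $k\approx\kappa$.

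\begin{remark}
For $d\geq2$, ``almost every'' cannot be replaced by ``every''. Let $V$ be $x_1+\ii x_2$ times a radial function. By rotation invariance, the perturbation determinant is independent of the phase of the coupling constant, hence constant, and there are no eigenvalues at all. This is an example of Christiansen \cite{Ch}. We do not describe the exceptional set. Nor do we prove the upper bounds of Theorem~\ref{thm:sums} for $p\leq d/2+1$.
\end{remark}

Weyl laws for randomly perturbed non-self-adjoint operators go back to Hager \cite{Ha} and Hager and Sj\"ostrand \cite{HS}. The closest result to Theorem~\ref{thm:transition}(ii) is that of Sj\"ostrand \cite{Sj}, who treats random potentials in all dimensions. There the perturbation depends on the semiclassical parameter, and the eigenvalues lie in the region $|\lambda|\lesssim h$, which contributes nothing to the divergence. Almost sure results for the large eigenvalues of a single elliptic operator are proved in \cite{BMS}. From these works we take the use of subharmonic functions and singular values, of the symmetry of $H_h$, and of Jensen's formula in the random variables. See also \cite{Sh} for the subharmonic method in a discrete deterministic setting. Estimating a probability by the volume of a tube around the singular operators is an idea familiar from \cite{De}. Theorem~\ref{thm:transition}(i) is related to the resonance-free regions for Gevrey coefficients in \cite{Ro}, and its proof uses the generator of dilations in the spirit of \cite{Mo}. The main new point is that the upper and lower thresholds agree up to a constant factor, for every weight.

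In Section~\ref{sec:det}, we reduce the distribution of the eigenvalues to the small singular values of a Birman--Schwinger operator. The estimates needed for this operator are derived in Section~\ref{sec:BS}. Both theorems are proved in Section~\ref{sec:proofs}.

\section{The perturbation determinant}\label{sec:det}

\subsection{Set-up}

In this section, $V$ is only assumed to be bounded and compactly supported. Put $B:=1+\|V\|_\infty$, so that $\delta(\lambda)\leq Bh$ for all eigenvalues. Complex conjugation preserves $\cD_\omega$ and the form of \eqref{eq:random}. It therefore suffices to study eigenvalues in the upper half-plane $\C_+$.

We call a sequence of pairs $(h,E)$ \emph{admissible} if $E/h\to\infty$ and $E/h^2\to0$. The index of the sequence is suppressed, and limits are taken along it. With $D:=-\ii\nabla$ and $w\in\C_+$, put
\[
k:=\sqrt E,\qquad N:=hk^{d-2},\qquad b(\xi):=\frac{h}{|\xi|^2-E-hw},\qquad K:=Vb(D).
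\]
Thus $k/h\to0$ and $\theta:=h/k^2\to0$. Fix an integer $n>d/2+1$.

In the variable $t=(|\xi|^2-E)/h$, we have $b=(t-w)^{-1}$. The measure $N^{-1}(2\pi)^{-d}\dd\xi$ becomes $c_d(1+\theta t)^{d/2-1}\dd t$ on $t>-1/\theta$. This measure tends to $c_d\,\dd t$, and it gives mass $\cO((1+|\tau|)^{d/2})$ to $[\tau,\tau+1]$, uniformly in $\theta\leq1$. Consequently, locally uniformly in $w\in\C_+$,
\begin{equation}\label{eq:b}
|b(\xi)|\leq\frac{C}{1+|\xi|^2/k^2},\qquad|\nabla b|\leq C\frac kh|b|,\qquad\|b\|_{L^l}^l\leq C_lN\quad(l\geq n).
\end{equation}
We write $s_i(\cdot)$ for singular values and $\|\cdot\|_l$ for Schatten norms. The Kato--Seiler--Simon inequality \cite[Thm.~4.1]{Si} gives
\begin{equation}\label{eq:KSS}
\|a(x)b(D)\|_l^l\leq C_lN\|a\|_{L^l}^l\qquad(l\geq n).
\end{equation}

Let $r(\zeta):=(1+\zeta)\exp\sum_{i=1}^{n-1}(-\zeta)^i/i$, so that $r(\zeta)=1+\cO(\zeta^n)$. The regularised determinant $\det r(K)$ is analytic in $w$. Its zeros are the points $(\lambda-E)/h$, with the algebraic multiplicities as orders; see \cite[Ch.~9]{Si} and \cite[Lem.~3.2, Prop.~4.1]{Fr}. Hence
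\[
U_{h,E}(w):=N^{-1}\log|\det r(K)|
\]
is subharmonic in $\C_+$, and $\Delta U_{h,E}=2\pi\mu_{h,E}$. By \eqref{eq:KSS}, it is locally uniformly bounded above.

The expected limit of $U_{h,E}$ is
\begin{equation}\label{eq:U}
U(w):=c_d\iint\log\Big|r\Big(\frac{V(x)}{t-w}\Big)\Big|\,\dd t\,\dd x=2\pi c_d\int(\Im V(x)-\Im w)_+\,\dd x.
\end{equation}
To check the equality, integrate in $t$ over symmetric intervals. The factor $1+\zeta$ of $r$ contributes $\pi(|\Im V-\Im w|-\Im w)$. The term $i=1$ contributes $\pi\Im V$, and the other terms contribute nothing. It follows from \eqref{eq:U} that $\Delta U=2\pi\nu$ in $\C_+$.

\subsection{Limits of the determinant}

\begin{lemma}\label{lem:szego}
Let $w=w_{h,E}\to w_0\in\C_+$ along an admissible sequence, and let $Y:=r(K)^*r(K)$. If $F(s)/(s-1)$ extends to a continuous function on $[0,\infty)$, then
\[
N^{-1}\tr F(Y)\to c_d\iint F\Big(\Big|r\Big(\frac{V(x)}{t-w_0}\Big)\Big|^2\Big)\,\dd t\,\dd x.
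\]
\end{lemma}

\begin{proof}
First let $V\in C_c^\infty$, and consider a product of $l\geq n$ factors, each equal to $K$ or $K^*$. Its trace is
\[
(2\pi)^{-dl}\int\prod_{i=1}^l\widehat{V_i}(\xi_{i-1}-\xi_i)\,b_i(\xi_i')\,\dd\xi_1\cdots\dd\xi_l,\qquad\xi_0:=\xi_l,
\]
where $(V_i,b_i,\xi_i')$ is either $(V,b,\xi_i)$ or $(\overline V,\overline b,\xi_{i-1})$. By \eqref{eq:b}, we have $\|b(\cdot+\eta)-b\|_{L^l}\leq C|\eta|(k/h)N^{1/l}$. H\"older's inequality therefore allows us to replace every $\xi_i'$ by $\xi_0$, with an error $\cO(Nk/h)$. Thus the trace equals
\[
(2\pi)^{-d}\int\prod_iV_i\,\dd x\int\prod_ib_i\,\dd\xi+o(N).
\]
By \eqref{eq:KSS} and approximation in $L^l$, this formula extends to all bounded, compactly supported $V$.

For $j\geq1$, the operator $(Y-1)^j$ is a series of such products. After division by $N$, the series converges in trace norm uniformly along the sequence, because $r$ is entire and $\|K\|\leq C$. This proves the claim for polynomials with $F(1)=0$. Since $\|Y\|\leq C$ and $\|Y-1\|_1\leq CN$, the general case follows by approximating $F(s)/(s-1)$ uniformly by polynomials.
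\end{proof}

For $0<t<1$, let $\cN(t)$ denote the largest dimension of a subspace on which $\|(1+K)v\|\leq t\|v\|$.

\begin{proposition}\label{prop:limit}
Every admissible sequence has a subsequence along which $U_{h,E}$ converges in $L^1_{\rm loc}(\C_+)$ to a subharmonic function $U_*$. Any such limit has the following properties.
\begin{enumerate}[(i)]
\item We have $U_*\leq U$ in $\C_+$, and $U_*=U=0$ for $\Im w>2B$.
\item We have $U_*(w_0)=U(w_0)$ if there are points $w=w_{h,E}\to w_0$ at which
\begin{equation}\label{eq:crit}
\lim_{\eta\to0}\ \limsup\ \frac1N\int_0^\eta\cN(t)\,\frac{\dd t}t=0.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F_\eta(s):=\frac12\log\max(s,\eta^2)$ for small $\eta>0$. Since $|\det r(K)|^2=\det Y$, we have
\[
0\leq\tr F_\eta(Y)-NU_{h,E}(w)=\sum_i\log_+\frac{\eta}{\sqrt{y_i}}\leq\int_0^{C\eta}\cN(t)\,\frac{\dd t}t,
\]
where the $y_i$ are the eigenvalues of $Y$ below $1$. In the last step, we used that the exponential factor of $r(K)$ has a uniformly bounded inverse. Apply Lemma~\ref{lem:szego} and then let $\eta\to0$. This gives $\limsup U_{h,E}(w)\leq U(w_0)$ whenever $w\to w_0$, and $U_{h,E}(w)\to U(w_0)$ if \eqref{eq:crit} holds. Condition \eqref{eq:crit} is satisfied for $\Im w_0>2B$, where $\|K\|\leq1/2$.

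In particular, $U_{h,E}$ does not tend to $-\infty$. The compactness theorem for subharmonic functions \cite[Thm.~4.1.9]{Ho} now provides a convergent subsequence. It also shows that $\limsup U_{h,E}(w)\leq U_*(w_0)$ whenever $w\to w_0$, and that $\limsup U_{h,E}=U_*$ almost everywhere. So $U_*\leq U$ almost everywhere, and hence everywhere by the sub-mean value property. The remaining claims follow.
\end{proof}

The next lemma is a one-sided Weyl law, valid for every potential. We write $(f\otimes g)(w):=f(\Re w)g(\Im w)$. Both $\mu_{h,E}$ and $\nu$ are supported in $|\Im w|\leq B$, so the values of $g$ far from the origin play no role.

\begin{lemma}\label{lem:convex}
Let $g\geq0$ be a smooth convex function on $\R$ that vanishes near $0$, and let $\eta>0$. Then there is $0\leq f\in C_c^\infty(\R)$ with $\int f=1$ such that, along every admissible sequence,
\[
\limsup\mu_{h,E}(f\otimes g)\leq c_d\int g(\Im V)\,\dd x+\eta.
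\]
\end{lemma}

\begin{proof}
We may treat the two half-planes separately. Consider all subharmonic functions $U_*$ with property (i) of Proposition~\ref{prop:limit}. This family is bounded in $L^1_{\rm loc}(\C_+)$ by \cite[Thm.~4.1.9]{Ho}, and it is invariant under real translations. Hence $\int|U_*-U|\,g(\Im w)$, taken over any vertical strip of width one, is bounded by a constant independent of $U_*$ and of the strip.

Take $f=L^{-1}f_1(\cdot/L)$ with a fixed bump function $f_1\geq0$ of integral one. If $U_{h,E}\to U_*$, then
\[
2\pi\lim(\mu_{h,E}-\nu)(f\otimes g)=\int_{\C_+}(U_*-U)(f''\otimes g+f\otimes g'')\leq CL^{-2},
\]
because $U_*\leq U$ and $f\otimes g''\geq0$. It remains to choose $L$ large.
\end{proof}

\section{Selected properties of the Birman--Schwinger operator}\label{sec:BS}

From now on, $V$ is smooth. We write $\cO(k^{-\infty})$ for a quantity that is $\cO(k^{-l})$ for every $l$, and $\langle D\rangle:=(1-\Delta)^{1/2}$.

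\subsection{Frequency localisation}

\begin{lemma}\label{lem:freq}
Let $b$ satisfy the first inequality in \eqref{eq:b}, and let $V$ range over a bounded subset of $C_c^\infty(\R^d)$. For $C_1\geq1$, let $\Pi$ and $\Pi'$ be the Fourier projections onto $|\xi|\leq C_1k$ and $|\xi|\leq2C_1k$, and put $b_>:=(1-\Pi)b(D)$. One can fix $C_1$ so that $\|b_>\|\|V\|_\infty\leq1/4$ and so that $Z:=(1+b_>V)^{-1}$ satisfies, for every $l$,
\[
\|\langle D\rangle^l(1-\Pi')Z\Pi\|=\cO(k^{-\infty})\quad\text{as }k\to\infty.
\]
\end{lemma}

\begin{proof}
As $\|b_>\|\leq CC_1^{-2}$, we can choose $C_1$ with $\|b_>\|\,(2\pi)^{-d}\|\widehat V\|_{L^1}\leq1/4$. For $j\in\N$, let
\[
\varpi(\xi):=\big(1+k^{-1/2}(|\xi|-C_1k)_+\big)^j.
\]
Then $\varpi(\xi+\eta)\leq\varpi(\xi)(1+k^{-1/2}|\eta|)^j$. By Young's inequality, $\|\varpi(D)b_>V\varpi(D)^{-1}\|\leq1/2$ for large $k$. Since $\varpi(D)\Pi=\Pi$, the Neumann series gives $\|\varpi(D)Z\Pi\|\leq2$. Finally, $\varpi(\xi)\geq2^{-j}|\xi|^{j/2}$ for $|\xi|\geq2C_1k$, and $j$ is arbitrary.
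\end{proof}

\subsection{The number of small singular values}

\begin{lemma}\label{lem:count}
Let $V\in C_c^\infty(\R^d)$, and let $y>0$ be a regular value of $\Im V$. Along an admissible sequence, let $w$ be bounded with $|\Im w-y|\leq1/h$. Then there are $C,t_0>0$ such that, eventually,
\[
\cN(t)\leq C\big(t+\sqrt{k/h}\big)N\quad\text{for }0<t\leq t_0,\qquad\cN(k^{-4})\leq Ck^{d-1}.
\]
\end{lemma}

\begin{proof}
Let $\|v\|=1$, and suppose that $v':=(1+K)v$ has norm at most $t\leq1/2$. Put $u:=b(D)v$. Then
\begin{equation}\label{eq:u}
v'=v+Vu=h^{-1}(-\Delta-E)u+(V-w)u.
\end{equation}
Hence $\|u\|\geq c_0:=1/(2B)$. By \eqref{eq:b}, also $\|u\|_{W^{l,2}}\leq Ck^l$ for $l=0,1,2$.

\emph{The first inequality.} For small $\rho>0$, the layer $L_\rho:=\{|\Im V-\Im w|\leq\rho\}$ has measure at most $C\rho$. Let $\vartheta$ be the function $(\Im V-\Im w)/\rho$, truncated to take values in $[-1,1]$. Then $|\nabla\vartheta|\leq C/\rho$. Multiply \eqref{eq:u} by $\vartheta\overline u$, integrate, and take imaginary parts. We obtain
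\[
\rho\int_{\R^d\setminus L_\rho}|u|^2\leq\int\vartheta\,(\Im V-\Im w)|u|^2\leq Ct+\frac{Ck}{h\rho}.
\]
Choose $\rho=C'(t+\sqrt{k/h})$ with $C'$ large. Then $\|1_{L_\rho}b(D)v\|\geq c_0/2$. Thus $1_{L_\rho}b(D)$ has at least $\cN(t)$ singular values that are at least $c_0/2$. Now \eqref{eq:KSS} gives $\cN(t)\leq C\rho N$.

\emph{The second inequality.} Let $t=k^{-4}$. The set $\Sigma:=\{\Im V=y\}$ is a compact smooth hypersurface, possibly empty, and the same is true of the nearby level sets. The trace inequality and the coarea formula give
\[
\int_{\{|\Im V-y|\leq\rho\}}|u|^2\leq C\rho\,\|u\|\,\|u\|_{W^{1,2}}\leq C\rho k.
\]
Taking $\rho$ to be a small multiple of $1/k$, we find $\int|\Im V-y|\,|u|^2\geq c/k$. Now multiply \eqref{eq:u} by $\operatorname{sgn}(\Im V-y)\,\overline u$ and use Green's formula on both sides of $\Sigma$. The imaginary part yields
\[
\frac ck-\frac Ch\leq Ct+\frac2h\|\nabla u\|_{L^2(\Sigma)}\|u\|_{L^2(\Sigma)}\leq Ct+\frac{Ck^2}h\|u\|_{L^2(\Sigma)}.
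\]
Since $k/h\to0$, it follows that $\|u\|_{L^2(\Sigma)}\geq ck^{-2}$.

By \eqref{eq:u}, we have $(1-\Pi)u=b_>(v'-Vu)$. Hence $u=Z\Pi u+b_>(1+Vb_>)^{-1}v'$. By Lemma~\ref{lem:freq}, the function $\tilde u:=\Pi'Z\Pi u$ differs from $u$ by $\cO(k^{-3})$ in $W^{1,2}$. Therefore, for large $k$,
\begin{equation}\label{eq:trace}
\|\tilde u\|_{L^2(\Sigma)}\geq ck^{-2}/2.
\end{equation}

Cover $\Sigma$ by finitely many charts $\Phi_i\colon(-\pi,\pi)^{d-1}\to\Sigma$, and let $(\psi_i)$ be a subordinate partition of unity. The function $\tilde u$ has bounded norm and frequencies $|\xi|\leq2C_1k$. If $C_2$ is large and $|m|\geq C_2k$, the phase $\xi\cdot\Phi_i(x')-m\cdot x'$ has gradient of length at least $|m|/2$. Integration by parts shows that the $m$-th Fourier coefficient of $(\psi_i\tilde u)\circ\Phi_i$ is then $\cO(|m|^{-\infty})$. The remaining coefficients are $\cO(k^{d-1})$ linear functionals of $v$. For $d=1$, we use the values of $\tilde u$ on the finite set $\Sigma$ instead. By \eqref{eq:trace}, these functionals cannot all vanish at $v$. Hence their number bounds $\cN(k^{-4})$.
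\end{proof}

\subsection{The smallest singular value}

Randomness is used only in the following proposition. The estimate holds simultaneously for a whole interval of coupling constants.

\begin{proposition}\label{prop:wegner}
Let $V$ be given by \eqref{eq:random}, and let $R\geq1$. There is $\beta>0$ such that, almost surely, all but finitely many $z\in(\Z+\ii\Z)\cap\C_+$ satisfy
\[
\big\|(1+hV(-\Delta-z)^{-1})^{-1}\big\|\leq\exp\big(\beta\,\omega(|z|^{1/2})\big)\quad\text{for all }0\leq h\leq R\Im z.
\]
\end{proposition}

\begin{proof}
Fix $z$. In this proof,
\[
k:=|z|^{1/2},\qquad M:=\e^{\beta\omega(k)},\qquad b(\xi):=\frac h{|\xi|^2-z},\qquad K:=Vb(D),
\]
and $k$ is large. Then $|b|\leq R$ and $(1+|\xi|^2/k^2)|b|\leq3R$, so Lemma~\ref{lem:freq} applies. Constants do not depend on $z$, $h$, $\beta$ or the sample. By \eqref{eq:weight}, $M$ eventually exceeds every power of $k$.

\emph{(a) Reduction to a single $h$.} The number $s:=\inf_{\|v\|=1}\|(1+K)v\|$ equals $\|(1+K)^{-1}\|^{-1}$, or $0$ if there is no inverse. As a function of $h/\Im z\in[0,R]$, it is uniformly Lipschitz and equals $1$ at $0$. If it drops below $1/M$, then it takes the value $1/M$. Hence, for some $h$ in a fixed set of at most $CM$ points, the event
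\[
\cE:=\{M/2\leq\|(1+K)^{-1}\|\leq2M\}
\]
occurs. We shall prove that, for each fixed $h$,
\begin{equation}\label{eq:prob}
\mathbb P(\cE)\leq k^C\e^{C\omega(k)}M^{-3/2}.
\end{equation}
The probability of failure at $z$ is then at most $k^C\e^{C\omega(k)}M^{-1/2}$. For large $\beta$, this is summable over $z$, and the Borel--Cantelli lemma completes the proof. In (b)--(d), we assume that $\cE$ occurs.

\emph{(b) Splitting the resolvent.} Let $\Gamma:=b(D)(1+K)^{-1}$. It equals its transpose $\Gamma^t$, because $b$ is even. Since $(1+K)^{-1}=1-V\Gamma$, we have $cM\leq\|\Gamma\|\leq CM$.

Choose $c_1>0$, independent of the sample, such that $|V|\leq1/(2R)$ outside $\Omega:=\{|\chi|\geq c_1\}$. This is possible because $V_0$ is continuous and vanishes where $\chi$ does. Let $V':=1_\Omega V$, and let $\Gamma'$ be defined like $\Gamma$ with $V-V'$ in place of $V$. Then $\|\Gamma'\|\leq2R$ and
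\[
\Gamma=\Gamma'-\Gamma'V'\Gamma'+\Gamma'V'\Gamma V'\Gamma'.
\]
It follows that $\|1_\Omega\Gamma1_\Omega\|\geq cM$.

From $(1-\Pi)\Gamma=b_>(1-V\Gamma)$, we get $\Gamma=Z\Pi\Gamma+Zb_>$. Transposing this identity and multiplying by $\Pi$ on the left gives $\Pi\Gamma=\Pi\Gamma\Pi Z^t$. Thus
\[
\Gamma=\Gamma_1+\Gamma_2,\qquad\Gamma_1:=Z\Pi\,\Gamma\,\Pi Z^t,\qquad\Gamma_2:=Zb_>,\qquad\|\Gamma_2\|\leq C.
\]
By Lemma~\ref{lem:freq}, $\Gamma_1$ has a smooth symmetric kernel $G$. We can write $G=G_0+G'$, where $G_0$ is the kernel of $\Pi'\Gamma_1\Pi'$. Then $|G_0|\leq CMk^d$, the frequencies of $G_0$ are $\cO(k)$, and $G'$ and each of its derivatives are $M\cdot\cO(k^{-\infty})$ uniformly. Moreover, $\|\langle D\rangle^{3d}\Gamma_1\|\leq k^CM$. The singular values of the embedding $W^{3d,2}(Q)\subset L^2(Q)$ are $\cO(i^{-3})$. Therefore
\begin{equation}\label{eq:sv}
s_i(1_Q\Gamma_1)\leq k^CM\,i^{-3}.
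\end{equation}

\emph{(c) A direction that detects $\Gamma_1$.} Put $F(x,x'):=\chi(x)\chi(x')G(x,x')^2$. Then
\[
\int|F|\geq c_1^2\|1_\Omega\Gamma_11_\Omega\|_2^2\geq cM^2.
\]
With $q_m(x):=\chi(x)\e^{\ii m\cdot x}$, the symmetry of $G$ gives
\[
F_{m,m'}:=\iint F(x,x')\e^{\ii m\cdot x+\ii m'\cdot x'}\,\dd x\,\dd x'=\tr(q_m\Gamma_1q_{m'}\Gamma_1).
\]
By Fourier inversion on $Q\times Q$, we have $\sum|F_{m,m'}|\geq cM^2$. If $C_3$ is large, the terms with $|m|+|m'|>C_3k$ contribute only $M^2\cdot\cO(k^{-\infty})$. This follows from the properties of $G_0$ and $G'$ and the smoothness of $\chi$. So $|F_{m,m'}|\geq k^{-C}M^2$ for some $|m|,|m'|\leq C_3k$. By polarisation,
\begin{equation}\label{eq:probe}
|\tr(q\Gamma_1)^2|\geq k^{-C}M^2
\end{equation}
for some $q$ in the set $\mathcal Q$ consisting of all $q_m$, and all $q_m+q_{m'}$ with $m\neq m'$, where $|m|,|m'|\leq C_3k$.

\emph{(d) Singular points on a complex line.} Let $q\in\mathcal Q$. Call a potential $W$ \emph{singular} if $1+Wb(D)$ is not invertible. Fix a constant $\zeta_0>0$ with $\zeta_0\|q\|_\infty\|\Gamma_2\|\leq1/2$. We have $1+(V+\zeta q)b(D)=(1+\zeta q\Gamma)(1+K)$. Hence, for $|\zeta|\leq\zeta_0$, the potential $V+\zeta q$ is singular if and only if $\zeta$ is a zero of
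\[
\Psi(\zeta):=\det\big(1+\zeta(1+\zeta q\Gamma_2)^{-1}q\Gamma_1\big).
\]
Here $\Psi(0)=1$. By \eqref{eq:sv} and the inequality $\log(1+x)\leq\min(x,\sqrt x)$,
\[
\log|\Psi(\zeta)|\leq k^C\min\big(M|\zeta|,M^{1/2}\big).
\]
By Jensen's formula, $\Psi$ has at most $k^CM^{1/2}$ zeros with $|\zeta|\leq\zeta_0/2$.

Suppose in addition that $q$ satisfies \eqref{eq:probe}. The coefficient of $\zeta^2$ in $\log\Psi$ is
\[
-\tfrac12\tr(q\Gamma_1)^2-\tr(q\Gamma_2q\Gamma_1).
\]
The second trace is at most $k^CM$ in modulus, so the coefficient is at least $k^{-C}M^2$ in modulus. If $\Psi$ has no zeros for $|\zeta|<\rho\leq\zeta_0$, Carath\'eodory's inequality bounds the same coefficient by $2k^CM\rho/\rho^2$. Consequently, $\Psi$ has a zero with $|\zeta|\leq\rho_0$, where $\rho_0:=k^{C_4}/M$ for a suitable constant $C_4$.

\emph{(e) The probability.} Let $\cE_q$ be the event that $\cE$ occurs and that $V+\zeta q$ is singular for some $|\zeta|\leq\rho_0$. We have shown that $\cE$ is the union of the $\cE_q$, $q\in\mathcal Q$.

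Consider a complex line in the direction $q$, parametrised by $\zeta$. Its intersection with the family \eqref{eq:random} is covered by $\cO(1)$ discs of diameter $\zeta_0/4$. If one of these discs contains a point of $\cE_q$, apply (d) with that point as $V$. All points of $\cE_q$ in this disc then lie within distance $\rho_0$ of a set of at most $k^CM^{1/2}$ singular points. So the line meets $\cE_q$ in a set of area at most
\[
k^CM^{1/2}\rho_0^2\leq k^{C'}M^{-3/2}.
\]
The one or two coefficients $a_m\gamma_m$ that vary along the line are bounded. Their joint density is at most $C\e^{4\omega(C_3k)}\leq C\e^{C\omega(k)}$. Fubini's theorem and a sum over the $\cO(k^{2d})$ elements of $\mathcal Q$ now give \eqref{eq:prob}.
\end{proof}

\subsection{Matrix elements with respect to dilations}

Let $A:=-\ii(x\cdot\nabla+d/2)$ be the generator of dilations, and let $P_j$ be its spectral projection for $[j,j+1)$, $j\in\Z$. The next lemma says that the Birman--Schwinger operator moves $A$ essentially in one direction.

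\begin{lemma}\label{lem:dil}
Let $V\in\cD_\omega$. There are $c,C>0$ such that, whenever $0<\arg z\leq\pi/4$ and $k:=|z|^{1/2}\geq1$,
\[
\|P_iV(-\Delta-z)^{-1}P_j\|\leq Ck^{-2}\,w_i\,\e^{-c\omega((j-i)_+)},\qquad w_i:=(1+|i|/k)^{-3/2}.
\]
\end{lemma}

\begin{proof}
Choose $c_0>0$ with $|\widehat V(\xi)|\leq C\e^{-2c_0\omega(|\xi|)}$, and put $M_l:=\sup_{t\geq1}t^l\e^{-c_0\omega(t)}$. Then $\|\partial^\alpha V\|_\infty\leq CM_{|\alpha|}$. For $0\leq j\leq l$ and $l\geq1$, we have $l^{l-j}t^j\leq\max(l,t)^l$, and so
\begin{equation}\label{eq:M}
l^{l-j}M_j\leq\e^{c_0\omega(l)}M_l\leq C^lM_l.
\end{equation}
In particular, $l!\leq C^{l+1}M_l$.

We claim that, for a bounded operator $T$,
\begin{equation}\label{eq:off}
\|\ad_A^lT\|\leq C^{l+1}M_l\ \text{ for all }l\quad\Longrightarrow\quad\|P_iTP_j\|\leq C'\e^{-c\omega(|i-j|)}.
\end{equation}
Indeed, on operators from $\operatorname{Ran}P_j$ to $\operatorname{Ran}P_i$, the map $\ad_A$ differs from multiplication by $i-j$ by a map of norm at most one. Hence $\|P_iTP_j\|\leq CM_l\tau^{-l}$ with $\tau:=(|i-j|-1)/C$, and we may assume that $\tau\geq1$. Let $l$ be the integer part of the slope of a supporting line to the convex function $c_0\omega(\e^x)$ at $x=\log\tau$. Then $M_l\leq\tau^{l+1}\e^{-c_0\omega(\tau)}$, and \eqref{eq:off} follows from \eqref{eq:weight} and subadditivity.

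We use the unitary map $u\mapsto(2\pi)^{-d/2}\e^{\rho d/2}\widehat u(\e^\rho\varsigma)$ onto $L^2(\R\times S^{d-1})$. It turns $A$ into $\ii\partial_\rho$ and $-\Delta$ into multiplication by $\e^{2\rho}$. A function of $\rho$ that is bounded and analytic in a horizontal strip around $\R$ therefore satisfies $\|\ad_A^l(\cdot)\|\leq C^{l+1}l!$.

First consider $T:=k^2V(-\Delta+k^2)^{-1}$. We have $\ad_A^lV=(-\ii x\cdot\nabla)^lV$. The operator $(x\cdot\nabla)^l$ is a linear combination of the operators $|x|^j\partial_{|x|}^j$, $j\leq l$. The coefficients are Stirling numbers, which are at most $2^ll^{l-j}$. By \eqref{eq:M} and the Leibniz rule, \eqref{eq:off} applies to $V$ and to $T$, uniformly in $k$. Moreover, $A^2V$ is a second-order differential operator with bounded coefficients. So $\|A^2T\|\leq Ck^2$, and hence $\|P_iT\|\leq C(1+|i|/k)^{-2}$. A weighted geometric mean of the two bounds gives
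\begin{equation}\label{eq:T}
\|P_iTP_j\|\leq Cw_i\,\e^{-c\omega(|i-j|)}.
\end{equation}

Next, let $\rho_0:=\frac12\log z$, so that $0<\Im\rho_0\leq\pi/8$. Then
\[
\frac z{\e^{2\rho}-z}=\frac\ii2\int_0^\infty\e^{-\ii a(\rho-\rho_0)}\,\dd a+J(\rho-\rho_0),\qquad J(\zeta):=\frac1{\e^{2\zeta}-1}-\frac1{2\zeta}.
\]
The function $J$ is bounded and analytic for $|\Im\zeta|\leq\pi/2$, so \eqref{eq:off} applies to it. Multiplication by $\e^{-\ii a\rho}$ shifts $A$ by $a$. Thus the $(i,j)$ block of the integral has norm at most $2$, and it vanishes for $j>i$. This proves
\begin{equation}\label{eq:R}
\|P_i(-\Delta-z)^{-1}P_j\|\leq Ck^{-2}\e^{-c\omega((j-i)_+)}.
\end{equation}
Finally,
\[
V(-\Delta-z)^{-1}=k^{-2}T\big(1+(z+k^2)(-\Delta-z)^{-1}\big).
\]
The lemma follows from \eqref{eq:T}, \eqref{eq:R} and the subadditivity of $\omega$, with a smaller $c$.
\end{proof}

\section{The questions of Cuenin and Frank}\label{sec:proofs}

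We now prove Theorem~\ref{thm:transition} in Steps 1 and 2, and Theorem~\ref{thm:sums} in Steps 3--5.

\subsection{Step 1: The largest eigenvalue}

Eigenvalues with $|\arg\lambda|>\pi/4$ satisfy $|\lambda|\leq\sqrt2\,\delta(\lambda)\leq Ch\leq C\kappa^2$. So, up to conjugation, we may assume that $0<\arg\lambda\leq\pi/4$ and $k:=|\lambda|^{1/2}\geq1$.

Let $u$ be an eigenfunction. Then $v:=Vu\neq0$ and $v=-hV(-\Delta-\lambda)^{-1}v$. Since $v\in W^{2,2}$ has compact support, $A^2v\in L^2$. Hence $v_i:=\|P_iv\|=\cO(|i|^{-2})$. By Lemma~\ref{lem:dil},
\begin{equation}\label{eq:vi}
v_i\leq\frac{Ch}{k^2}\,w_i\sum_j\e^{-c\omega((j-i)_+)}v_j.
\end{equation}

Put $\phi_i:=\sum_{l\leq i}w_l$. For $j>i$, the monotonicity of $\omega(t)$ and of $\omega(t)/t$ gives
\[
\phi_j-\phi_i\leq\min(j-i,Ck)\leq\frac{Ck}{\omega(k)}\,\omega(j-i).
\]
Let $a:=c'\omega(k)/k$. We take $c'>0$ so small that $a\leq1$ and $a(\phi_j-\phi_i)\leq\frac c2\omega(j-i)$ for $j>i$. Since $aw_j\leq1$, we have $\frac12aw_j\e^{a\phi_j}\leq\e^{a\phi_j}-\e^{a\phi_{j-1}}$. Summing separately over $j\leq i$ and $j>i$, we obtain
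\[
\sum_j\e^{-c\omega((j-i)_+)}w_j\e^{a\phi_j}\leq\Big(\frac2a+C\Big)\e^{a\phi_i}\leq\frac Ca\,\e^{a\phi_i}.
\]
The number $X:=\sup_iv_i/(w_i\e^{a\phi_i})$ is finite and positive. By \eqref{eq:vi}, $X\leq Chk^{-2}a^{-1}X$. This means that $k\,\omega(k)\leq Ch$, and therefore $k\leq C\kappa$. Theorem~\ref{thm:transition}(i) is proved.

\subsection{Step 2: Weyl's law below the threshold}

Fix a sample $V$ for which the conclusion of Proposition~\ref{prop:wegner} holds for every $R\in\N$. Consider a sequence with $E/h\to\infty$ and $E/\kappa^2\to0$. It is admissible, and
\begin{equation}\label{eq:small}
\frac{k\,\omega(k)}h\leq\frac k\kappa\to0.
\end{equation}
Pass to a subsequence along which $U_{h,E}\to U_*$.

Let $w_0\in\C_+$ be such that $\Im w_0$ is a regular value of $\Im V$. Let $z$ be a point of $\Z+\ii\Z$ nearest to $E+hw_0$, and put $w:=(z-E)/h$. Then $|w-w_0|\leq1/h$. Also $|z|/k^2\to1$, and $h\leq R\Im z$ for a fixed $R$. By Proposition~\ref{prop:wegner}, eventually $\cN(t)=0$ for $t<\e^{-C\omega(k)}$. Split the integral in \eqref{eq:crit} at $t=k^{-4}$ and use Lemma~\ref{lem:count}. For $\eta\leq t_0$, we obtain
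\[
\frac1N\int_0^\eta\cN(t)\,\frac{\dd t}t\leq C\,\frac{k\,\omega(k)}h+C\eta+C\sqrt{\frac{k\log^2k}h}.
\]
The first and third terms tend to zero by \eqref{eq:small} and \eqref{eq:weight}. So Proposition~\ref{prop:limit} gives $U_*(w_0)=U(w_0)$.

By Sard's theorem, this holds for almost every $w_0$. Every subsequential limit thus equals $U$. Taking Laplacians, we get $\mu_{h,E}\to\nu$ as distributions. Since the measures are positive, the convergence also holds on $C_c(\C_+)$.

An equivalent form of this result is the following. For each $\varphi\in C_c(\C\setminus\R)$ and $\eta>0$, there is $R$ such that
\begin{equation}\label{eq:uniform}
|\mu_{h,E}(\varphi)-\nu(\varphi)|\leq\eta\quad\text{whenever }Rh\leq E\leq\kappa^2/R.
\end{equation}
Choose $\varphi$ and $\eta$ with $\nu(\varphi)>\eta$, and take $E=\kappa^2/R$. This shows that $\sup|\lambda|\gtrsim\kappa^2$ for large $h$, and completes the proof of Theorem~\ref{thm:transition}.

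\subsection{Step 3: Lower bounds for the sums}

Let $0\leq\sigma\leq d/2$, and let $0\leq f\in C_c(\R)$ with $\int f=1$. For an eigenvalue $\lambda$, put
\[
I(\lambda):=\int_{Rh}^{\kappa^2/R}f\Big(\frac{\Re\lambda-E}h\Big)E^{-\sigma}\,\frac{\dd E}h.
\]
For every continuous $g$ vanishing near $0$,
\begin{equation}\label{eq:average}
\sum_\lambda g\Big(\frac{\Im\lambda}h\Big)I(\lambda)=\int_{Rh}^{\kappa^2/R}\mu_{h,E}(f\otimes g)\,E^{d/2-1-\sigma}\,\dd E.
\end{equation}
Let $\eta>0$, and take $R$ large, depending on $f$ and $\eta$. As $|\Im\lambda|\leq Bh$, we have
\begin{equation}\label{eq:I}
\begin{aligned}
I(\lambda)&\leq(1+\eta)|\lambda|^{-\sigma}&&\text{for all }\lambda,\\
I(\lambda)&\geq(1-\eta)|\lambda|^{-\sigma}&&\text{for }2Rh\leq\Re\lambda\leq\kappa^2/(2R).
\end{aligned}
\end{equation}

Now let $V$ be as in Step 2, with $\Im V\not\equiv0$. Take $g\in C_c(\R\setminus\{0\})$ with $0\leq g(y)\leq|y|^p$. By \eqref{eq:uniform}, \eqref{eq:average} and \eqref{eq:I}, for $R$ large enough,
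\[
(1+\eta)\,h^{-p}S_{p,\sigma}(h)\geq\Big(c_d\int g(\Im V)\,\dd x-\eta\Big)\int_{Rh}^{\kappa^2/R}E^{d/2-1-\sigma}\,\dd E.
\]
For $\sigma<d/2$, the last integral is of order $\kappa^{d-2\sigma}$. For $\sigma=d/2$, it equals $\log(\kappa^2/h)-2\log R$. In the latter case, we let first $h\to\infty$, then $\eta\to0$ and $g\nearrow|y|^p$. This proves Theorem~\ref{thm:sums}(ii).

\subsection{Step 4: Eigenvalues close to the half-line}

In the last two steps, $p>d/2+1$, and either $V\in\cD_\omega$, or $V$ is bounded and compactly supported and $\kappa:=h\geq1$. In both cases, all eigenvalues satisfy
\begin{equation}\label{eq:cut}
|\lambda|\leq C\kappa^2.
\end{equation}
In the first case, this is Step 1. In the second, it follows from Agmon's bound $\|1_\Omega(-\Delta-z)^{-1}1_\Omega\|\leq C|z|^{-1/2}$, valid for bounded $\Omega$ and $|z|\geq1$; see \cite{Ag}.

We use the inequality of Frank, Laptev, Lieb and Seiringer \cite{FLLS} with exponent one: for every $t>0$,
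\[
\sum_{|\Im\lambda|\geq t\Re\lambda}|\lambda|\leq C_d\Big(1+\frac2t\Big)^{1+d/2}\int|hV|^{1+d/2}\,\dd x.
\]
Applying it with $t=\tau h/(2E)$, we get, for all $E,\tau>0$,
\begin{equation}\label{eq:shell}
\#\{\lambda:\ E\leq|\lambda|<2E,\ \delta(\lambda)\geq\tau h\}\leq C\tau^{-1-d/2}E^{d/2}.
\end{equation}
The set on the left is empty unless $\tau\leq\min(B,2E/h)$. Summation over dyadic $\tau$ gives
\begin{equation}\label{eq:shell2}
\sum_{E\leq|\lambda|<2E}\frac{\delta(\lambda)^p}{|\lambda|^\sigma}\leq C\min(1,E/h)^{p-1-d/2}\,h^pE^{d/2-\sigma}.
\end{equation}
For $\sigma<d/2$, we sum \eqref{eq:shell2} over dyadic $E\leq C\kappa^2$ and obtain $S_{p,\sigma}(h)\leq Ch^p\kappa^{d-2\sigma}$.

\subsection{Step 5: The sharp constant}

Let $\sigma=d/2$ and $\varepsilon,\eta\in(0,1)$. Choose a smooth, convex, non-decreasing function $\psi$ on $[0,\infty)$ that vanishes near $0$ and satisfies $(t-\varepsilon)_+\leq\psi(t)\leq t$. Put $g(y):=\psi(|y|^p)$, and take $f$ from Lemma~\ref{lem:convex}. Since $\kappa\leq h$, that lemma shows that, for large $R$,
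\[
\mu_{h,E}(f\otimes g)\leq c_d\int|\Im V|^p\,\dd x+2\eta\quad\text{whenever }Rh\leq E\leq\kappa^2/R.
\]
Let $\Lambda$ be the set of eigenvalues with $2Rh\leq\Re\lambda\leq\kappa^2/(2R)$. By \eqref{eq:average} and \eqref{eq:I},
\[
(1-\eta)\sum_{\lambda\in\Lambda}\frac{g(\Im\lambda/h)}{|\lambda|^{d/2}}\leq\Big(c_d\int|\Im V|^p\,\dd x+2\eta\Big)\log\frac{\kappa^2}h.
\]
On $\Lambda$, we have $\delta(\lambda)=|\Im\lambda|$. Also $0\leq|y|^p-g(y)\leq\min(|y|^p,\varepsilon)$. By \eqref{eq:shell}, replacing $g(y)$ by $|y|^p$ changes the contribution of each dyadic shell $E\leq|\lambda|<2E$ by at most
\[
C\sum_{\tau\text{ dyadic}}\min(\tau^p,\varepsilon)\,\tau^{-1-d/2}\leq C\varepsilon^{1-(1+d/2)/p}.
\]
The number of shells that meet $\Lambda$ is $\cO(\log(\kappa^2/h))$. Finally, by \eqref{eq:cut} and \eqref{eq:shell2}, the eigenvalues outside $\Lambda$ contribute $\cO(h^p)$ to $S_{p,d/2}(h)$, with a constant depending on $R$. Altogether,
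\[
\limsup_{h\to\infty}\frac{S_{p,d/2}(h)}{h^p\log(\kappa^2/h)}\leq\frac{1}{1-\eta}\Big(c_d\int|\Im V|^p\,\dd x+2\eta\Big)+C\varepsilon^{1-(1+d/2)/p}.
\]
Letting $\eta\to0$ and $\varepsilon\to0$ finishes the proof of Theorem~\ref{thm:sums}.\qed

\end{document}
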